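\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Derived Equivalence is Morita Equivalence for\\ Leavitt Path Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rings with equivalent derived categories need not be Morita equivalent, and path algebras of quivers give the standard examples. We show that Leavitt path algebras give none: for every digraph and every commutative coefficient ring, a ring which is derived equivalent to the Leavitt path algebra is Morita equivalent to it. Over a field and for a row-finite digraph, we describe all finitely presented modules in terms of finite dimensional representations of a bipartite quiver. We deduce that, for any digraph, a finitely presented module without self-extensions is projective. For a finite digraph we determine the factors of all recollements of the derived category and prove the derived Jordan--H\"older theorem. We also show that derived equivalence of Leavitt path algebras as dg algebras is graded Morita equivalence, for any choice of the degrees of the arrows.
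\end{abstract}

\section{Introduction}

The Leavitt path algebra $L(\Gamma)$ of a digraph $\Gamma$ was introduced in \cite{aa05} and \cite{amp07}. Its classification has been studied up to isomorphism, Morita equivalence, graded Morita equivalence and homotopy, see \cite{alps11} and the survey \cite{ch24}. The main invariant in the ungraded problem is $K$-theory, which depends only on the derived category \cite{ds04}. This raises the question of whether derived equivalence \cite{r89} gives a coarser classification than Morita equivalence does. In particular, can a move on digraphs which preserves $K$-theory, such as the Cuntz splice, be realized by a tilting complex without being realized by a progenerator? More generally, which rings are derived equivalent to a Leavitt path algebra?

For path algebras of quivers, tilting produces many new rings \cite{h88}. For commutative rings and for local rings it produces none \cite{rz03}, \cite{y99}. The closest result we know for Leavitt path algebras is due to Chen and Yang \cite{cy15}. They regard the algebra of a finite digraph without sinks as a dg algebra with its arrows in degree 1, and they show that derived equivalence of such dg algebras is graded Morita equivalence. In that setting all finitely presented graded modules are projective. An ungraded Leavitt path algebra has finitely presented modules which are not projective as soon as there is a cycle, and we know of no earlier answer in this case. We answer the question for all digraphs and all commutative coefficient rings.

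Section 2 contains the definitions and the known facts that we use. Among them is the description of $L(\Gamma)$-modules as quiver representations, due to Ko\c{c} and \"Ozayd\i n \cite{ko20}.

In Section 3 we study finitely presented modules over a field. For a row-finite digraph we show that each of them is the sum of a projective module and a module induced from a unique \emph{reduced} representation of a bipartite quiver (Theorem \ref{fp}). Those of finite length were described by Ara and Brustenga \cite{ab10}. We then prove that every finitely presented module which is not projective has a self-extension (Theorem \ref{rigid}). Extensions had been computed for the simple modules attached to paths and cycles in \cite{amt15}, \cite{ko22} and \cite{mt26}. Our reduction adapts the perpendicular calculus of Geigle and Lenzing \cite{gl91} and Schofield's treatment of universal localizations of hereditary rings \cite{s07}. The last step uses the familiar principle that a rigid module can be graded, see for example \cite{kmv11}.

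In Section 4 we show that silting complexes are sums of shifted projective modules, first over a field and then over any commutative ring. This gives the main result, Theorem \ref{main}: a ring which is derived equivalent to $L_{\kk}(\Gamma)$ is Morita equivalent to it. The digraph with one vertex and no arrows gives back the theorem for commutative rings.

In Section 5 we show that the recollements of the derived category of a finite digraph come from its hereditary saturated subsets (Theorem \ref{recollement}). So the derived Jordan--H\"older theorem, which holds for piecewise hereditary algebras \cite{akl12} and fails for general rings \cite{cx12}, holds here (Corollary \ref{JH}). Finally we extend the theorem of Chen and Yang to arbitrary digraphs with arbitrary degrees (Theorem \ref{dg}).

\section{Preliminaries}

\subsection{Digraphs}

A \emph{digraph} $\Gamma=(V,E,s,t)$ has vertices $V$, arrows $E$, and source and target maps $s,t:E\to V$. A vertex $v$ is a \emph{sink} if $s^{-1}(v)$ is empty, and $\Gamma$ is \emph{row-finite} if every $s^{-1}(v)$ is finite. Paths are read from left to right. For $W\subseteq V$ we write $\Gamma_W$ for the full subgraph on $W$.

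A set $H\subseteq V$ is \emph{hereditary} if $se\in H$ implies $te\in H$. It is \emph{saturated} if it contains every vertex $v$ with $0<|s^{-1}(v)|<\infty$ and $t(s^{-1}(v))\subseteq H$.

\subsection{Leavitt Path Algebras}

Throughout, $\F$ is a field and $\kk$ is a commutative ring with 1. The \textbf{Leavitt path algebra} $L_{\kk}(\Gamma)$ is generated by pairwise orthogonal idempotents $v\in V$ and by elements $e,e^*$ for $e\in E$. The relations are
\[
e=(se)\,e\,(te),\qquad e^*=(te)\,e^*(se),\qquad e^*f=\delta_{e,f}\,te,\qquad v=\sum_{se=v}ee^*,
\]
where the last one is imposed when $0<|s^{-1}(v)|<\infty$. We write $L$ when $\kk$ and $\Gamma$ are understood. Modules are right modules and are unital, that is, $M=\bigoplus_v Mv$.

A \emph{basic idempotent} is an element $d=v-\sum_{e\in S}ee^*$, where $S$ is a finite, possibly empty, subset of $s^{-1}(v)$. The same expression makes sense over every coefficient ring.

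\begin{fact}\label{facts}
Let $\Gamma$ be a digraph and $L=L_{\F}(\Gamma)$.
\begin{enumerate}
\item[(i)] $L_{\kk}(\Gamma)=\kk\otimes L_{\Z}(\Gamma)$ is a free $\kk$-module. It is spanned by the elements $pq^*$, where $p,q$ are paths with $tp=tq$.
\item[(ii)] $L$ is semiprime and hereditary.
\item[(iii)] Every finitely generated projective $L$-module is a finite direct sum of modules $dL$ with $d$ basic, and vertices suffice if $\Gamma$ is row-finite. If two such sums are isomorphic over $\F$, then the corresponding sums over $\Z$ are isomorphic.
\item[(iv)] Call a subgraph $\Gamma'$ a CK-subgraph if its vertices emit in $\Gamma'$ all of their arrows when there are finitely many, and infinitely many arrows otherwise. Then $L_{\F}(\Gamma')\subseteq L$, and every countable subgraph lies in a countable CK-subgraph.
\item[(v)] If $\Gamma$ is countable, then $L$ is Morita equivalent to the Leavitt path algebra of a row-finite digraph.
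\item[(vi)] Let $\Gamma$ be finite and $H$ hereditary, and put $\varepsilon=\sum_{v\in H}v$. Then $\varepsilon L\varepsilon\cong L_{\F}(\Gamma_H)$. If $H$ is also saturated, then $L/(H)\cong L_{\F}(\Gamma_{V\setminus H})$. A set of vertices generates the same ideal as its hereditary saturated closure.
\end{enumerate}
\end{fact}

For (i), the standard basis over a field \cite{aas17} spans over $\Z$ and is independent over $\mathbb{Q}$. Semiprimeness and (vi) are also in \cite{aas17}. Heredity and (iii) are proved in \cite{amp07} and \cite{ag12}. The last sentence of (iii) holds because the relations in the presentation given there for the monoid of projectives are valid over $\Z$. Part (iv) is from \cite{g09} and part (v) is from \cite{aa08}.

\subsection{$L(\Gamma)$-modules and a Bipartite Quiver}

Let $\Gamma$ be row-finite and $L=L_{\F}(\Gamma)$. By \cite[Theorem 3.2]{ko20}, the functor $M\mapsto(Mv)_{v\in V}$ identifies $L$-modules with those representations of $\Gamma$ for which the map $Mv\to\bigoplus_{se=v}Mte$ is bijective at each non-sink $v$.

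We restate this using a quiver $\Delta$ which has no paths of length 2. Its vertices are the elements of $V$, together with a new vertex $v'$ for each non-sink $v$. Its arrows are
\[
\iota_v:v'\longrightarrow v\quad(v\text{ not a sink}),\qquad e:(se)'\longrightarrow te\quad(e\in E).
\]
A representation $X$ of $\Delta$ gives two maps for each non-sink $v$:
\[
\iota_v:X(v')\longrightarrow X(v),\qquad \epsilon_v=(e)_{se=v}:X(v')\longrightarrow\bigoplus_{se=v}X(te).
\]
The category of $L$-modules is equivalent to the full subcategory $\cX$ of representations in which all these maps are bijective. We identify the two. Since $\cX$ is closed under extensions, $\Ext^1_L$ and $\Ext^1_\Delta$ agree on it.

The category of all representations of $\Delta$ is hereditary. Let $P(x)$ be the indecomposable projective at a vertex $x$. Each $P(v)$ is simple, and $P(v')$ is finite dimensional with radical $P(v)\oplus\bigoplus_{se=v}P(te)$. We put
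\[
Y_v=P(v')/P(v),\qquad Z_v=P(v')\Big/\bigoplus_{se=v}P(te),
\]
and we let $\cZ$ be the set of all $Y_v$ and $Z_v$. Then $\Hom(Y_v,X)$ and $\Ext^1(Y_v,X)$ are the kernel and the cokernel of $\iota_v$. The same holds for $Z_v$ and $\epsilon_v$. Hence
\begin{equation}\label{perp}
\cX=\{X\mid \Hom(Z,X)=0=\Ext^1(Z,X)\text{ for all }Z\in\cZ\}.
\end{equation}

On $\cX$, both $\Hom(P(v),-)$ and $\Hom(P(v'),-)$ are represented by $vL$. So a projective presentation of a finite dimensional representation $N$ gives a finitely presented $L$-module $\lambda N$ with
\[
\Hom_L(\lambda N,X)=\Hom_\Delta(N,X)\qquad(X\in\cX).
\]
The functor $\lambda$ is right exact and sends projectives to projectives.

\subsection{Derived Categories}

A ring $R$ has \emph{enough idempotents} if $R=\bigoplus_j e_jR=\bigoplus_j Re_j$ for some orthogonal idempotents $e_j$. Rings with 1 and Leavitt path algebras are examples. We write $D(R)$ for the derived category of unital $R$-modules. Two rings are \emph{derived equivalent} if their derived categories are equivalent as triangulated categories. The compact objects of $D(R)$ are the \emph{perfect} complexes, that is, the bounded complexes of finitely generated projective modules \cite{k94}.

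A family $\{T_j\}$ of perfect complexes is \emph{presilting} if $\Hom(T_i,T_j[n])=0$ for all $i,j$ and all $n>0$. It is \emph{silting} if, in addition, it generates the perfect complexes as a thick subcategory.

Over a hereditary ring, every perfect complex $T$ is isomorphic to $\bigoplus_m H^m(T)[-m]$, and the modules $H^m(T)$ are finitely presented.

\section{Finitely Presented $L(\Gamma)$-modules and Extensions}

In this section $L=L_{\F}(\Gamma)$. The digraph is row-finite until Theorem \ref{rigid}.

\subsection{Reduced Representations}

We call a representation \emph{$\cZ$-filtered} if it has a finite filtration with factors in $\cZ$.

\begin{lemma}\label{Z}
Let $Z\in\cZ$.
\begin{enumerate}
\item[(i)] If a nonzero map $N\to Z$ is not onto, then $N$ has a nonzero projective summand.
\item[(ii)] $\End(Z)=\F$, and $\Hom(Z',Z)=0$ for every other $Z'\in\cZ$.
\end{enumerate}
\end{lemma}

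\begin{proof}
The representation $Z$ has simple top, and its radical is a sum of simple projectives. So all of its proper subrepresentations are projective, which gives (i).

The members of $\cZ$ are indecomposable and not projective. By (i), a nonzero map between two of them is onto, so they have their tops at the same vertex $v'$. The arrow $\iota_v$ vanishes on $Y_v$ but not on $Z_v$, while $\epsilon_v$ vanishes on $Z_v$ but not on $Y_v$. Thus neither is a quotient of the other. An endomorphism is determined by its effect on the one dimensional space at $v'$.
\end{proof}

\begin{lemma}\label{hull}
Let $N$ be finite dimensional, with $\Hom(Z,N)=0$ for all $Z\in\cZ$.
\begin{enumerate}
\item[(i)] The natural map $N\to\lambda N$ is injective, and every finite subset of $\lambda N/N$ lies in a $\cZ$-filtered subrepresentation.
\item[(ii)] Restriction $\Ext^1_L(\lambda N,X)\to\Ext^1_\Delta(N,X)$ is bijective for all $X\in\cX$.
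\end{enumerate}
\end{lemma}

\begin{proof}
(i) Starting from $N_0=N$, form the universal extensions
\[
0\longrightarrow N_i\longrightarrow N_{i+1}\longrightarrow\bigoplus_{Z\in\cZ}Z\otimes_{\F}\Ext^1(Z,N_i)\longrightarrow0 .
\]
Apply $\Hom(Z,-)$. The connecting map is bijective by Lemma \ref{Z}(ii). So $\Hom(Z,N_{i+1})=0$ by induction, and $\Ext^1(Z,N_i)\to\Ext^1(Z,N_{i+1})$ is zero. Both functors commute with directed unions, so $\bigcup N_i$ is in $\cX$. By \eqref{perp}, a map from $N_i$ to an object of $\cX$ extends uniquely to $N_{i+1}$. Hence $\bigcup N_i=\lambda N$.

We show by induction that each finite subset of $C_i=N_i/N$ lies in a $\cZ$-filtered subrepresentation of $C_i$. A finite subset of $C_{i+1}$ maps into a finite subsum $W$ of $C_{i+1}/C_i$. Choose a finite dimensional subrepresentation $U\subseteq C_{i+1}$ which contains the subset and maps onto $W$. By induction, $U\cap C_i$ lies in a $\cZ$-filtered $C'\subseteq C_i$. Then $U+C'$ is an extension of $W$ by $C'$, so it is $\cZ$-filtered.

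(ii) Restriction is onto because $\Ext^2_\Delta=0$. Suppose that an extension $0\to X\to X'\to\lambda N\to0$ splits over $N$. The lifting $N\to X'$ extends to $\lambda N\to X'$, and this is a section by the universal property of $\lambda N$.
\end{proof}

A finite dimensional representation $N$ of $\Delta$ is \textbf{reduced} if it has no nonzero projective summand and
\[
\Hom(Z,N)=0=\Hom(N,Z)\qquad\text{for all }Z\in\cZ .
\]
The first condition says that $\Hom(N,P(x))=0$ for all $x$. Thus being reduced is preserved by extension of the field.

\begin{theorem}\label{fp}
Let $\Gamma$ be a row-finite digraph and $L=L_{\F}(\Gamma)$.
\begin{enumerate}
\item[(i)] Every finitely presented $L$-module is isomorphic to $P\oplus\lambda N$, with $P$ projective and $N$ reduced. Both $P$ and $N$ are unique up to isomorphism.
\item[(ii)] If $N$ and $N'$ are reduced, then $\Hom_L(\lambda N,L)=0$,
\[
\Hom_\Delta(N,N')\cong\Hom_L(\lambda N,\lambda N'),\qquad
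\Ext^1_\Delta(N,N')\hookrightarrow\Ext^1_L(\lambda N,\lambda N').
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii). Let $N'$ be reduced or finite dimensional projective. In both cases Lemma \ref{hull} applies to $N'$. There are no nonzero maps from $N$ to a $\cZ$-filtered representation, so $\Hom(N,\lambda N'/N')=0$. Hence $\Hom(N,N')\to\Hom(N,\lambda N')$ is bijective and $\Ext^1(N,N')\to\Ext^1(N,\lambda N')$ is injective. The displayed statements follow from the definition of $\lambda$ and Lemma \ref{hull}(ii). Taking $N'=P(v)$ gives $\Hom_L(\lambda N,vL)=0$ for all $v$.

For (i), let $M$ be finitely presented. It is the quotient of $\lambda Q$, for a finite dimensional projective $Q$, by finitely many elements $m_i\in(\lambda Q)v_i$. By Lemma \ref{hull} these elements lie in some $Q'$ with $Q\subseteq Q'\subseteq\lambda Q$ and $Q'/Q$ $\cZ$-filtered. By \eqref{perp} we have $\lambda Q'=\lambda Q$. The elements $m_i\in Q'(v_i)$ span a subrepresentation, and $M\cong\lambda N$ for the quotient $N$.

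Now apply the following moves to $N$ for as long as possible:
\begin{enumerate}
\item[(a)] divide by the image of a nonzero map $Z\to N$, where $Z\in\cZ$;
\item[(b)] pass to the kernel of a surjection $N\to Z$, where $Z\in\cZ$;
\item[(c)] remove a nonzero projective summand.
\end{enumerate}
By \eqref{perp}, moves (a) and (b) do not change the functor $\Hom(N,-)$ on $\cX$, so they do not change $\lambda N$. Move (c) removes a projective summand from $\lambda N$. Every move lowers the dimension, so the process stops. The final representation is reduced by Lemma \ref{Z}(i).

By (ii), $\lambda N$ is the intersection of the kernels of all maps $P\oplus\lambda N\to L$. This determines $\lambda N$ and $P$, and then (ii) determines $N$.
\end{proof}

\begin{example}
If $\Gamma$ is a single loop, then $L=\F[x,x^{-1}]$ and $\Delta$ is the Kronecker quiver. The reduced representations are those in which both arrows are bijective, and Theorem \ref{fp} is the decomposition of a module into its free part and its torsion part. If $\Gamma$ has one vertex and $n\geq2$ loops, then $L$ is the Leavitt algebra $L(1,n)$ and $\Delta$ consists of $n+1$ parallel arrows.
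\end{example}

\subsection{Self-extensions}

\begin{lemma}\label{selfext}
If $N\neq0$ is reduced, then $\Ext^1_\Delta(N,N)\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\Ext^1(N,N)=0$. After extending the field, we may assume that $\F$ is algebraically closed and that some $c\in\F^\times$ has infinite order. Let $N^c$ be obtained from $N$ by multiplying every arrow $e\in E$ by $c$ and leaving the $\iota_v$ unchanged. This operation is an autoequivalence, so $\Ext^1(N^c,N^c)=0$ as well.

The representations with the dimension vector of $N$ form a finite dimensional affine space. In this space a representation without self-extensions has an open orbit \cite{cb92}. Two open orbits meet, so $N\cong N^c$. Thus there is an invertible linear map $\varphi$ of $N$, preserving the space at each vertex, with
\[
\varphi(x\iota_v)=\varphi(x)\iota_v,\qquad \varphi(xe)=c\,\varphi(x)e .
\]
Let $N_\mu$ be the generalized eigenspaces of $\varphi$. Each $\iota_v$ preserves $N_\mu$, and each $e$ maps $N_\mu$ into $N_{c\mu}$.

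Choose an eigenvalue $\mu$ such that $c^{-1}\mu$ is not an eigenvalue. The sum of the other generalized eigenspaces is a subrepresentation which contains the images of all $e\in E$. Let $\overline N\neq0$ be the quotient by it. The maps $\iota_v$ are injective on $N$, since $\Hom(Y_v,N)=0$. So they are injective on $N_\mu$, and hence on $\overline N$. All $e\in E$ vanish on $\overline N$. Therefore $\overline N$ is a direct sum of representations $Z_v$ and $P(v)$. A reduced representation has no such quotient.
\end{proof}

\begin{theorem}\label{rigid}
Let $\Gamma$ be any digraph and let $M$ be a finitely presented $L_{\F}(\Gamma)$-module. If $\Ext^1(M,M)=0$, then $M$ is projective.
\end{theorem}

\begin{proof}
If $\Gamma$ is row-finite, write $M\cong P\oplus\lambda N$ as in Theorem \ref{fp}. Then $\Ext^1(N,N)=0$ by part (ii) of that theorem, so $N=0$ by Lemma \ref{selfext}. The assertion is Morita invariant, so it holds for countable digraphs by Fact \ref{facts}(v).

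In general, $M$ is the cokernel of an injective map $f:P_1\to P_0$ of finitely generated projective modules. The vanishing of $\Ext^1(M,M)$ says that
\begin{equation}\label{homotopy}
\Hom(P_1,P_0)=\End(P_0)\,f+f\,\End(P_1).
\end{equation}
Represent $P_0$ and $P_1$ by idempotent matrices. These matrices and the matrix of $f$ have entries in $L_{\F}(\Gamma_1)$ for a countable CK-subgraph $\Gamma_1$.

Suppose that $\Gamma_i$ has been chosen. The maps $P_1\to P_0$ defined over $L_{\F}(\Gamma_i)$ form a space of countable dimension. So there is a countable CK-subgraph $\Gamma_{i+1}\supseteq\Gamma_i$ over which each of them can be written as in \eqref{homotopy}.

The union $\Gamma'$ of the $\Gamma_i$ is a countable CK-subgraph. Over $L_{\F}(\Gamma')$ the map $f$ is injective and satisfies \eqref{homotopy}. By the countable case its cokernel is projective, so $f$ has a left inverse. Hence $M$ is projective.
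\end{proof}

\section{Derived Equivalences}

\subsection{Presilting Families over a Field}

\begin{proposition}\label{presilting}
Let $\Gamma$ be any digraph and let $\{T_j\}$ be a presilting family over $L_{\F}(\Gamma)$. Then all the modules $H^m(T_j)$ are projective, and
\[
\Hom\big(H^m(T_i),H^n(T_j)\big)=0\qquad\text{for }m\neq n .
\]
\end{proposition}

\begin{proof}
We have $T_j\cong\bigoplus_mH^m(T_j)[-m]$. So $\Ext^1(H^m(T_j),H^m(T_j))$ is a summand of $\Hom(T_j,T_j[1])=0$, and Theorem \ref{rigid} gives the first claim.

Let $P=H^m(T_i)$ and $Q=H^n(T_j)$, with $m<n$. Then $\Hom(P,Q)$ is a summand of $\Hom(T_i,T_j[n-m])=0$. It follows that $\Hom(Q,P)$ is an ideal of square zero in $\End(P\oplus Q)$. This ring is a corner of a matrix ring over a semiprime ring, so it is semiprime. Hence $\Hom(Q,P)=0$ too.
\end{proof}

\subsection{Coefficients in a Commutative Ring}

Let $\p$ be a prime of $\kk$, with residue field $\kappa(\p)$. For a perfect complex $T$ over $L_{\kk}(\Gamma)$ we put $T(\p)=T\otimes_{\kk}\kappa(\p)$. We say that a perfect complex is \emph{concentrated} if it is isomorphic to a shift of a projective module, which may be zero. It is concentrated in degree $m$ exactly when there is a map $h$ of degree $-1$ with $\partial h+h\partial=1$ in all degrees other than $m$. Here $\partial$ is the differential.

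\begin{lemma}\label{fibres}
Let $\kk$ be noetherian with connected spectrum, and let $T$ be a perfect complex over $L=L_{\kk}(\Gamma)$. If every $T(\p)$ is concentrated, then so is $T$.
\end{lemma}

\begin{proof}
First let $\kk$ be a discrete valuation ring, with uniformizer $\pi$ and fraction field $K$. Suppose that $T\neq0$, and let $H=H^m(T)$ be its top nonzero cohomology. This module is finitely generated. In degree $m$ the two fibres of $T$ have cohomology $H/\pi H$ and $H\otimes K$. We claim that both are nonzero.

They cannot both vanish, because $H\otimes K=0$ implies that a power of $\pi$ kills $H$. If $H/\pi H\neq0$, then $H^{m-1}(T/\pi T)=0$, since this fibre is concentrated. This group maps onto the kernel of $\pi$ on $H$. So $H$ is torsion-free and $H\otimes K\neq0$. Conversely, if $H\otimes K\neq0$, then it is a projective $L_K(\Gamma)$-module. Clearing denominators, we get a nonzero map $H\to L$. As $L$ is free over $\kk$, this forces $H\neq\pi H$. The claim follows.

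Now let $\kk$ be as in the statement. Any two primes $\p\subsetneq\mathfrak q$ are the images of the two points of the spectrum of a discrete valuation ring \cite[II, 7.1.7]{ega}. So $T(\p)$ and $T(\mathfrak q)$ are both zero, or both are nonzero and lie in the same degree. The spectrum is connected and has finitely many irreducible components. Hence there is one integer $d$ such that every fibre is concentrated in degree $d$.

Suppose that $T\neq0$, and let $H=H^m(T)$ again be the top cohomology. It has a simple quotient. Each element of $\kk$ acts on this quotient as zero or invertibly, so the quotient is a module over some $\kappa(\p)$. Thus $H^m(T(\p))=H\otimes\kappa(\p)\neq0$, and $m=d$. Removing a contractible summand, we may assume that $T$ vanishes in degrees above $d$.

The same argument applies to the dual complex of left modules. That complex lies in degrees $\geq-d$, and it has no cohomology above degree $-d$. So it is concentrated, and therefore $T$ is concentrated.
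\end{proof}

The next lemma lets us transfer a direct sum decomposition from one fibre to all of them.

\begin{lemma}\label{blocks}
Let $X_m$, $m\in\Z$, be sets of basic idempotents. Suppose that their union generates $L_{\F}(\Gamma)$ as an ideal, and that $X_mL_{\F}(\Gamma)X_n=0$ for $m\neq n$. Then $L_{\Z}(\Gamma)$ is the direct sum of the ideals $(X_m)$. The same therefore holds over every $\kk$.
\end{lemma}

\begin{proof}
Each $vL_{\F}(\Gamma)$ is a summand of a finite sum of modules $dL_{\F}(\Gamma)$ with $d\in\bigcup X_m$. Apply Fact \ref{facts}(iii) to a complement and then to the resulting isomorphism. It shows that the same is true over $\Z$. So the ideals $(X_m)$ add up to $L_{\Z}(\Gamma)$.

Let $d\in X_m$ and $d'\in X_n$ with $m\neq n$. Over $\Z$, a product $d\,pq^*d'$ is zero or has the form $p\,d''q^*$, where $d''$ is a basic idempotent at $tp=tq$. In the second case $d''=p^*(p\,d''q^*)q$ vanishes over $\F$. So it vanishes over $\Z$ by Fact \ref{facts}(iii). Hence $(X_m)(X_n)=0$ over $\Z$.

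An element of $(X_m)\cap\sum_{n\neq m}(X_n)$ now annihilates $L_{\Z}(\Gamma)$, so it is zero. Thus the sum is direct.
\end{proof}

\begin{proposition}\label{silting}
Let $\Gamma$ be any digraph and $\kk$ any commutative ring with 1. Every member of a silting family over $L_{\kk}(\Gamma)$ is isomorphic to a finite direct sum of shifts of finitely generated projective modules.
\end{proposition}

\begin{proof}
Let $\{T_j\}$ be silting, and fix a member $T$. The complexes $\Hom(T_i,T_j)$ are bounded complexes of projective $\kk$-modules, and they are exact in positive degrees. They remain so after any change of coefficients. Generation is preserved too. So $\{T_j(\p)\}$ is silting for every prime $\p$.

Fix $\p$. By Proposition \ref{presilting} and Fact \ref{facts}(iii), each $H^m(T_j(\p))$ is a sum of modules $dL_{\kappa(\p)}(\Gamma)$ with $d$ basic. Let $X_m$ be the set of all $d$ which occur in these sums as $j$ varies. These sets satisfy the hypotheses of Lemma \ref{blocks}, by Proposition \ref{presilting} and generation. So we get a decomposition of $L_{\Z}(\Gamma)$, depending on $\p$. It splits $T$ into finitely many complexes $T\cdot(X_m)$, and the fibre at $\p$ of each of them is concentrated.

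The complex $T$ is defined over a finitely generated subring $\kk_0\subseteq\kk$. Choose maps $h$ which show that the fibres just obtained are concentrated. They involve finitely many elements of $\kappa(\p)$. These lie in a subring
\[
\big(A_\p/(\p\cap A_\p)\big)[1/a],
\]
where $\kk_0\subseteq A_\p\subseteq\kk$ is a finitely generated subring and $a\in A_\p\setminus\p$. So the same decomposition has concentrated fibres at all points of a constructible subset $W_\p\subseteq\Spec A_\p$ which contains the image of $\p$.

The inverse images of the sets $W_\p$ cover $\Spec\kk$. By compactness of the constructible topology and passage to the limit \cite[IV, 1.9 and 8.3]{ega}, finitely many of them already cover $\Spec\kk_1$, for a finitely generated subring $\kk_1$ containing the corresponding rings $A_\p$. Take the common refinement of these finitely many decompositions. It writes $T$, over $\kk_1$, as a finite direct sum of complexes all of whose fibres are concentrated. Now apply Lemma \ref{fibres} on each connected component of $\Spec\kk_1$, and extend the coefficients to $\kk$.
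\end{proof}

\subsection{The Rings Derived Equivalent to $L_{\kk}(\Gamma)$}

\begin{theorem}\label{main}
Let $\Gamma$ be any digraph, $\kk$ any commutative ring with 1, and $R$ any ring with enough idempotents. Then $R$ is derived equivalent to $L_{\kk}(\Gamma)$ if and only if it is Morita equivalent to $L_{\kk}(\Gamma)$.
\end{theorem}

\begin{proof}
A Morita equivalence induces a derived equivalence. Conversely, let $T_j$ be the image of $e_jR$ under a triangle equivalence $D(R)\to D(L)$. This is a silting family, and $\Hom(T_i,T_j[n])=0$ for all $n\neq0$. By Proposition \ref{silting},
\[
T_j\cong\bigoplus_mP_j^m[-m]
\]
with $P_j^m$ finitely generated projective. We have $\Hom(P_i^m,P_j^n)=0$ for $m\neq n$, since this is a summand of $\Hom(T_i,T_j[n-m])$. So the modules $P_j=\bigoplus_mP_j^m$ satisfy
\[
\Hom_L(P_i,P_j)=\Hom_{D(L)}(T_i,T_j)\cong e_jRe_i,
\]
compatibly with composition.

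Suppose that a module $M$ has $\Hom(P_j,M)=0$ for all $j$. Then $\Hom(T_j,M[n])=0$ for all $j$ and $n$, so $M=0$. Thus the $P_j$ are finitely generated projective modules which together generate the module category. Hence $M\mapsto\bigoplus_j\Hom_L(P_j,M)$ is an equivalence onto the category of unital $R$-modules.
\end{proof}

Every Morita invariant of Leavitt path algebras is therefore a derived invariant, and every classification up to Morita equivalence is a classification up to derived equivalence. Here is one instance.

A finite digraph with pairwise disjoint cycles has a \emph{complete reduction}. It is obtained by repeatedly deleting a non-sink without a loop, and replacing the paths of length 2 through it by arrows. Ko\c{c} and \"Ozayd\i n \cite{ko22} proved that, in Gelfand--Kirillov dimension less than 4, two such digraphs give Morita equivalent algebras if and only if their complete reductions are isomorphic. Together with Theorem \ref{main} this gives the following.

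\begin{corollary}
Let $\Gamma$ and $\Lambda$ be finite digraphs with pairwise disjoint cycles, and suppose that $L_{\F}(\Gamma)$ has Gelfand--Kirillov dimension less than 4. Then $L_{\F}(\Gamma)$ and $L_{\F}(\Lambda)$ are derived equivalent if and only if the complete reductions of $\Gamma$ and $\Lambda$ are isomorphic.
\end{corollary}

\section{Recollements and Gradings}

In this section the coefficients are a field $\F$ and $L=L_{\F}(\Gamma)$.

\subsection{Derived Composition Factors of $L_{\F}(\Gamma)$}

Let $A$, $B$ and $C$ be rings with 1. A \emph{recollement} of $D(A)$ by $D(B)$ and $D(C)$ provides a fully faithful functor $j_!:D(C)\to D(A)$ which preserves compact objects. It also identifies $D(B)$ with
\[
\{X\in D(A)\mid\Hom(j_!C,X[n])=0\text{ for all }n\}.
\]
A nonzero ring is \emph{derived simple} if it has no recollement with both $B$ and $C$ nonzero. A \emph{stratification} is a finite iteration of such recollements which ends in derived simple rings, called its \emph{factors}. See \cite{akl12} for these notions.

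\begin{theorem}\label{recollement}
Let $\Gamma$ be finite. There is a recollement of $D(L)$ by $D(B)$ and $D(C)$ if and only if there is a hereditary saturated set $H$ such that $B$ is Morita equivalent to $L_{\F}(\Gamma_{V\setminus H})$ and $C$ is Morita equivalent to $L_{\F}(\Gamma_H)$.
\end{theorem}

\begin{proof}
Let $H$ be hereditary and saturated, and put $\varepsilon=\sum_{v\in H}v$. The ideal $(H)=L\varepsilon L$ is idempotent, and it is projective because $L$ is hereditary. So $L\to L/(H)$ is a homological epimorphism \cite{gl91}. We obtain the standard recollement of $D(L)$ by $D(L/(H))$ and $D(\varepsilon L\varepsilon)$. In it, $D(L/(H))$ is the category of complexes $X$ with $X\varepsilon$ acyclic. By Fact \ref{facts}(vi), this proves one direction.

Conversely, suppose that a recollement is given, and put $T=j_!C$. Then $T$ is perfect, $\End(T)=C$, and $\Hom(T,T[n])=0$ for $n\neq0$. By Proposition \ref{presilting}, the module $P=\bigoplus_mH^m(T)$ is projective and $\End(P)\cong C$.

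Write $P$ as a sum of modules $vL$. Let $H$ be the hereditary saturated closure of the vertices which occur, and define $\varepsilon$ as above. The projective modules $P$ and $\varepsilon L$ have the same trace ideal, so each is a summand of a power of the other. Hence $C$ is Morita equivalent to $\varepsilon L\varepsilon\cong L_{\F}(\Gamma_H)$. Moreover $D(B)$ is the category of complexes $X$ with $X\varepsilon$ acyclic. So $B$ is derived equivalent to $L_{\F}(\Gamma_{V\setminus H})$, and Theorem \ref{main} finishes the proof.
\end{proof}

Call a strongly connected component of $\Gamma$ \emph{essential} if it is a sink or contains a cycle.

\begin{corollary}\label{JH}
Let $\Gamma$ be finite. Then $D(L)$ has a stratification. Up to order and Morita equivalence, the factors of every stratification are the algebras $L_{\F}(\Gamma_W)$, one for each essential component $W$.

In particular, if the cycles of $\Gamma$ are pairwise disjoint, then there is one factor $\F$ for each sink and one factor $\F[x,x^{-1}]$ for each cycle.
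\end{corollary}

\begin{proof}
Let $H$ be hereditary and saturated. Every strongly connected component lies in $H$ or in $V\setminus H$. Neither $\Gamma_H$ nor $\Gamma_{V\setminus H}$ has a sink which is not a sink of $\Gamma$. So these two digraphs divide the essential components of $\Gamma$ between them.

By Theorem \ref{recollement} and induction on $|V|$, it remains to consider a nonempty $\Gamma$ whose only hereditary saturated sets are $\emptyset$ and $V$. This is exactly the case in which $L$ is derived simple. Choose a strongly connected component $W$ with no arrows leaving it. It is essential and hereditary, and its saturated closure is $V$. Saturation never adds a sink or a vertex on a cycle, so $W$ is the only essential component. By Fact \ref{facts}(vi), $L_{\F}(\Gamma_W)$ is a full corner of $L$.
\end{proof}

\subsection{$L_{\F}(\Gamma)$ as a dg Algebra}

A function $w:E\to\Z$ defines a grading of $L_{\F}(\Gamma)$, with $\deg v=0$ and $\deg e=-\deg e^*=w(e)$. We write $L(\Gamma,w)$ for this graded algebra, regarded as a dg algebra with zero differential. A \emph{graded Morita equivalence} is an equivalence of categories of graded modules which commutes with the shift.

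\begin{theorem}\label{dg}
Let $\Gamma$ and $\Lambda$ be any digraphs, with any degree functions $w$ and $w'$. The dg algebras $L(\Gamma,w)$ and $L(\Lambda,w')$ have triangle equivalent derived categories if and only if they are graded Morita equivalent.
\end{theorem}

\begin{proof}
Put $A=L(\Lambda,w')$ and $L=L(\Gamma,w)$. A graded Morita equivalence induces an equivalence between the categories of dg modules, and so between the derived categories.

Conversely, let $\Phi:D(A)\to D(L)$ be a triangle equivalence. Let $v$ be a vertex of $\Lambda$, and put $T=\Phi(vA)$. This object is compact and $L$ is hereditary, so $M=H^*(T)$ is a finitely presented graded module. A graded projective resolution $0\to P_1\to P_0\to M\to0$ identifies $T$ with the cone of $P_1\to P_0$.

It follows that the maps $T\to T[n]$ which vanish on cohomology form an ideal of square zero in $\bigoplus_n\Hom(T,T[n])$. As a vector space this ideal is
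\[
\bigoplus_n\Ext^1_{\rm gr}(M,M[n-1])=\Ext^1_L(M,M).
\]
On the other hand, the graded endomorphism ring of $T$ is that of $vA$. This is $vAv$, which is semiprime. So $\Ext^1_L(M,M)=0$, and $M$ is projective by Theorem \ref{rigid}. Hence $M$ is graded projective and $T\cong M$.

Thus $\Phi$ takes finitely generated graded projective modules, with zero differential, to objects of the same kind. The same holds for its inverse. So the two categories of finitely generated graded projective modules are equivalent, compatibly with the shift. Graded modules are the additive contravariant functors on these categories, which gives the theorem.
\end{proof}

Theorem \ref{rigid} does not pass to arbitrary direct limits of Leavitt path algebras, as the following example shows.

\begin{example}
Let $\F$ have characteristic $p$, and let $C$ be the algebra of locally constant functions $\Z_p\to\F$. Let $A=C\rtimes\Z$, where the generator $u$ acts by adding 1. Then $A$ is the union of the algebras $M_{p^n}(\F[x,x^{-1}])$, which are the Leavitt path algebras of cycles of length $p^n$.

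The module $M=A/(1-u)A\cong C$ is finitely presented. It is not projective, because $a(1-u)=0$ forces $a=0$, so that $\Hom(M,A)=0$. However,
\[
\Ext^1_A(M,M)=M/M(1-u)=0 .
\]
Indeed, a function of period $p^n$ has sum zero over $\Z/p^{n+1}$. So it is the difference between a function of period $p^{n+1}$ and its translate.
\end{example}

We have not decided whether the Cuntz splice preserves the Morita type. Theorem \ref{main} shows that it preserves the derived category in exactly the same cases. What remains of the classification of Leavitt path algebras up to derived equivalence is their classification up to Morita equivalence.

\end{document}
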